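\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rs}{R_{\Sigma}}

\title{The Reliability Function of the Multiple-Access Channel with Feedback Determines the Optimal Rate of Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With noiseless feedback and variable-length codes, the reliability function of a point-to-point channel is given by Burnashev's formula. For the two-user multiple-access channel (MAC), only bounds are known in general. We prove that the reliability function of the MAC determines the optimal asymptotic rate $R^*(\delta)$ of binary codes with relative distance $\delta$. We study an additive MAC in parallel with two private links, a channel whose capacity region is an explicit pentagon. We find the rate pairs that are compatible with a prescribed reliability, up to an error that vanishes with the noise. They again form a pentagon. Its sum-rate face lies $R^*(\delta)$ bits beyond the value suggested by Burnashev's formula, where $\delta$ is proportional to the reliability. Input alphabets of sizes four and six suffice. A MAC counterpart of Burnashev's formula would therefore give a formula for $R^*(\delta)$, which has been sought since the 1950s. Our theorem holds for general distances, so it would also give the Shannon capacity of every graph. The converse extracts an error-correcting code from an arbitrary feedback strategy. The matching scheme has five phases, and in it one encoder decodes and relays the other. As consequences, the reliability function need not be concave, and neither of the bounds of Heidari, Anastasopoulos and Pradhan is tight.
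\end{abstract}

\section{Introduction}

The long-run performance of a channel code is described by its rate and by the exponent with which its error probability decays. The reliability function gives the best exponent at each rate. Without feedback it is unknown at low rates, even for the binary symmetric channel. One obstruction is combinatorial. When the noise is small, errors are governed by the minimum distance of the code, and the largest asymptotic rate $R^*(\delta)$ of binary codes with relative distance $\delta$ is not known for any $\delta\in(0,1/2)$. The best lower bound is still that of Gilbert and Varshamov \cite{Gilbert,Varshamov}. The upper bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW} was first improved in 2026, by OpenAI and by Alrabiah and Guruswami \cite{AG,Barg}, and a gap remains \cite{GJL}.

For a single user, feedback removes this obstruction. Burnashev \cite{Burnashev} proved that variable-length codes (VLCs) with noiseless feedback have the reliability function
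\begin{equation}\label{eq:burnashev}
E(R)=D\Big(1-\frac RC\Big),
\end{equation}
where $C$ is the capacity and $D$ is the largest relative entropy between two rows of the channel matrix. Yamamoto and Itoh \cite{YI} attained \eqref{eq:burnashev} by sending the data and then confirming or rejecting the receiver's estimate. Minimum distance plays no role, because the encoder sees every mistake of the receiver. Exact results of this type were later found for cost constraints \cite{NG}, Markov channels \cite{CYT}, and degraded broadcast channels with a common message \cite{TT}.

This paper concerns the MAC. Here feedback can enlarge the capacity region \cite{GW,CL}, and the general description of that region, due to Kramer \cite{Kramer}, is multi-letter. Heidari, Anastasopoulos and Pradhan \cite{HAP18,HAP} initiated the study of the reliability function. They proved an upper bound by an entropy drift argument and a lower bound by a three-phase scheme. The two bounds agree for symmetric additive MACs with at least three letters and for two parallel point-to-point channels. The general problem was left open.

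One may hope that the capacity region is the only real difficulty, and that a formula like \eqref{eq:burnashev} holds whenever this region is known. We show that there is a second difficulty. When the two kinds of channels solved in \cite{HAP} are placed side by side, the minimum distance problem returns in full.

\subsection{Summary of the Contributions}

\paragraph{The rate region at a given reliability.}
We consider a family of MACs, indexed by an integer $k$, in which the users share an additive link and each also has a private link. The capacity region is a pentagon with sum capacity $C_3$, and feedback does not enlarge it. Theorem~\ref{thm:main} finds, to within $O(1/k)$, all rate pairs at which the reliability is at least $2\delta k^3$. In particular, the largest such sum rate is
\[
C_3-\delta k+R^*(\delta)+O(1/k).
\]
The term $\delta k$ is the loss predicted by \eqref{eq:burnashev}. The term $R^*(\delta)$ is the new effect. We do not obtain a formula for the general MAC. The theorem shows that any such formula would contain a solution of the main asymptotic problem of coding theory.

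\paragraph{Upper bound on the reliability function.}
We stop an arbitrary code at the first time that the second message can be decoded with the help of the first. If the first message is still very uncertain at that time, then the inputs of its candidate values cannot all be far apart, since otherwise they would form an impossibly large code. One candidate is therefore close to the truth, and little time is left to reject it. The drift estimates in this argument follow Burnashev \cite{Burnashev} and Berlin et al.\ \cite{Berlin}. The step from a long list to a close pair is in the spirit of Shannon, Gallager and Berlekamp \cite{SGB}.

\paragraph{A five-phase achievable scheme.}
User~1 sends a word of an optimal error-correcting code on the shared link, while user~2 uses the same link at full rate. The receiver cannot read this word, but user~2 can. User~2 later relays it, using the same symbols that confirm its own message. Letting the encoders decode each other goes back to \cite{GW,CL}, and overlapping data with confirmation goes back to \cite{HAP}. What is new is that the receiver gathers evidence about a message before it is able to decode that message.

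\paragraph{Shape and tightness.}
On our channels, the lower and upper bounds of \cite{HAP} give no more than the trivial estimates $0\le R^*(\delta)\le1$, so neither is tight. The reliability function is not concave. With other alphabets and distances, it determines the Shannon capacity of any given graph.

\subsection{Organization of the paper}
Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the main results. Section~\ref{sec:shape} draws their consequences. The upper bound is proved in Section~\ref{sec:analysis} and the lower bound in Section~\ref{sec:ach}. Section~\ref{sec:concl} concludes, and the appendices contain the proofs of four standard lemmas.

\section{Definitions and Problem Formulation}\label{sec:def}

Logarithms are to base $2$, and $h$ is the binary entropy function.

\subsection{Variable-length codes}
A discrete memoryless MAC is a transition matrix $Q(y|x_1,x_2)$ on finite alphabets. In a VLC with feedback, the messages $W_1,W_2$ are independent and uniform on sets of sizes $M_1,M_2$. At each time $t\ge1$, encoder $i$ sends $e_{i,t}(W_i,Y^{t-1})$. At a bounded stopping time $T$ of the output process, the receiver estimates $W=(W_1,W_2)$ from $Y^T$. The probability that this estimate is wrong is $P_e$.

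\begin{definition}
A triple $(E,R_1,R_2)$ is \emph{achievable} if there is a sequence of VLCs with $M_1,M_2,\EE[T]\to\infty$ and
\[
\liminf\frac{\log M_i}{\EE[T]}\ge R_i\quad(i=1,2),\qquad \liminf\frac{-\log P_e}{\EE[T]}\ge E .
\]
The \emph{reliability function} $E(R_1,R_2)$ is the supremum of such $E$. For $E>0$ we write
\[
\cC(E)=\{(R_1,R_2)\in[0,\infty)^2: E(R_1,R_2)\ge E\},\qquad \Rs(E)=\sup_{(R_1,R_2)\in\cC(E)}(R_1+R_2).
\]
\end{definition}

By a diagonal argument, $(E,R_1,R_2)$ is achievable whenever $(R_1,R_2)\in\cC(E)$. In \cite{HAP}, $T$ is also required to be at most polynomial in $\log M_1M_2$. Our converse does not use this restriction and our codes satisfy it, so the results hold with or without it.

\subsection{Codes with a prescribed distance}
Let $G$ be an abelian group of order $q\ge2$, and let $\cU\subseteq G$ have at least two elements. A \emph{weight} is a function $\omega:G\to[0,1]$ that vanishes only at $0$. It is extended to words by summing over coordinates. Let $A(n,d)$ be the largest size of a set in $\cU^n$ in which $\omega(x-x')\ge d$ for all distinct $x,x'$. Define
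\[
R^*(\delta)=\limsup_{n\to\infty}\frac1n\log A(n,\delta n),\qquad\delta>0 .
\]
The \emph{binary case} is $\cU=G=\ZZ_2$ with $\omega(1)=1$. There $R^*(\delta)\ge1-h(\delta)$ for $\delta<1/2$, and $R^*(\delta)=0$ for $\delta\ge1/2$ by the Plotkin bound \cite{MS}. The following standard fact is proved in Appendix~\ref{app:lip}.

\begin{lemma}\label{lem:lip}
If $0<\delta'<\delta$, then $0\le R^*(\delta')-R^*(\delta)\le(1-\delta'/\delta)\log q$.
\end{lemma}

\subsection{The channels}\label{sec:channels}
Fix $G,\cU,\omega$. For integers $k\ge2$ and $3\le m\le2^{k^3}$, put
\[
L=k^3,\qquad K=k^5,\qquad \phi=\frac{\log m}{L}\in(0,1].
\]
In the MAC $Q_{k,m}$, user~1 sends $(U_1,V_1)\in\cU\times\ZZ_2$ and user~2 sends $(U_2,V_2)\in G\times\ZZ_m$. There are three links, with independent noises:
\begin{align*}
\text{link 0 (shared):}\quad& Y_0=U_1+U_2+Z_0, && \PP(Z_0=z)\propto 2^{-L\omega(z)},\\
\text{link 1 (user 1):}\quad& Y_1=V_1+Z_1, && \PP(Z_1\ne0)=2^{-K},\\
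\text{link 2 (user 2):}\quad& Y_2=V_2+Z_2, && \PP(Z_2\ne0)=2^{-2K\phi}.
\end{align*}
The nonzero values of $Z_2$ are equally likely. Independently of everything else, each time slot is \emph{open} with probability $\phi$. The output is $(Y_0,Y_1,Y_2)$ in an open slot. In any other slot, the pair $(Y_0,Y_1)$ is replaced by an erasure symbol. Every output that can occur has positive probability under every input pair.

The proofs are the same for all $m$. The two extreme values are the ones of interest.

\begin{example}
If $m=2^L$, there are no erasures. For $\cU=G=\ZZ_q$ with $q\ge3$ and the Hamming weight, link~0 is a symmetric additive MAC, and links 1 and 2 are parallel point-to-point channels. These are the two kinds of channels solved in \cite[Examples 1 and 2]{HAP}.
\end{example}

\begin{example}
If $m=3$, the alphabets do not depend on $k$. In the binary case the users have $4$ and $6$ input letters, and there are $15$ output letters.
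\end{example}

\paragraph{Conventions.}
From now on, all rates, capacities, relative entropies and exponents of $Q_{k,m}$ are \emph{divided by $\phi$}. That is, they are measured per open slot. Constants in $O(\cdot)$ and the meaning of ``large $k$'' may depend on $G,\cU,\omega,\delta$, but not on $m$.

\medskip
Let $p=\PP(Z_0\ne0)$, and put
\[
c_0=\log q-H(Z_0),\qquad c_1=1-H(Z_1),\qquad c_2=\frac{\log m-H(Z_2)}{\phi},
\]
\[
C_1=c_0+c_1,\qquad C_2=c_0+c_2,\qquad C_3=c_0+c_1+c_2 .
\]
If $\cU=G$, the capacity region is the pentagon $R_1\le C_1$, $R_2\le C_2$, $R_1+R_2\le C_3$. Uniform inputs achieve it without feedback, and it coincides with the cut-set bound.

Let $\phi D_1$ be the largest relative entropy between two rows of $Q_{k,m}$ that differ only in the input of user~1. Define $D_2$ in the same way for user~2. Link~0 contributes at most $L$ to each. For large $k$, link~1 contributes between $K-1$ and $K$ to $D_1$, and link~2 contributes between $2K-1$ and $2K+L$ to $D_2$. Hence, for large $k$,
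\begin{equation}\label{eq:D}
K-1\le D_1\le K+L,\qquad 2K-1\le D_2\le2K+2L .
\end{equation}
The three noise probabilities decay faster than any power of $k$, so also
\begin{equation}\label{eq:c}
p\le k^{-4},\qquad c_0=\log q-O(k^{-4}),\qquad c_1=1-O(k^{-4}),\qquad c_2=L-O(k^{-4}).
\end{equation}
In particular $C_3\ge C_2\ge L$ for large $k$.

\section{Main Results}\label{sec:main}

\subsection{The rate region at a given reliability}
For $\delta>0$ put $E_\delta=2\delta k^3$. For real $a$, let $\cP(a)$ be the set of nonnegative rate pairs with
\begin{align*}
R_1&\le C_1+a,\\
R_2&\le C_2-\delta k+a,\\
R_1+R_2&\le C_3-\delta k+R^*(\delta)+a .
\end{align*}

\begin{theorem}\label{thm:main}
Fix $G,\cU,\omega$ and $\delta>0$. There is a constant $B$ such that, for all large $k$ and all $m$, the channel $Q_{k,m}$ satisfies
\begin{equation}\label{eq:main}
\big|\Rs(E_\delta)-\big(C_3-\delta k+R^*(\delta)\big)\big|\le B/k .
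\end{equation}
If $\cU=G$, then moreover $\cP(-B/k)\subseteq\cC(E_\delta)\subseteq\cP(B/k)$.
\end{theorem}

The theorem follows from the next two bounds.

\subsection{Upper bound on the error exponent}

\begin{theorem}\label{thm:upper}
Let $(E,R_1,R_2)$ be achievable for $Q_{k,m}$, with $E>0$. Then $R_1\le C_1$. Moreover, for every $\delta'>0$ there is $s\in[0,1]$ such that
\begin{equation}\label{eq:ub1}
E\le D_2(1-s),\qquad R_2\le sC_2,
\end{equation}
and at least one of the following holds:
\begin{align}
R_1+R_2&\le sC_3+R^*(\delta'),\label{eq:ub2}\\
E&\le L(\delta'+p)+D_1(1-s).\label{eq:ub3}
\end{align}
\end{theorem}

The proof is in Section~\ref{sec:analysis}. The number $s$ is the fraction of time after which user~2 has finished its data. Eliminating $s$ from \eqref{eq:ub1} gives Burnashev's bound for user~2 alone.

\subsection{Lower bound on the error exponent}

\begin{theorem}\label{thm:lower}
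Fix $G,\cU,\omega$ and $\delta>0$. There is a constant $B_1>0$ such that the following holds for all large $k$ and all $m$. Put
\[
\rho=\max\{R^*(\delta+B_1/k)-1/k,\ 0\}.
\]
Suppose that $u=0$, or that $\cU=G$ and $0\le u\le\log q-\rho-1/k$. Then
\begin{equation}\label{eq:pair}
\big(c_1+\rho+u-B_1/k,\ \ C_2-\delta k-u-B_1/k\big)\in\cC(E_\delta).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:ach}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(R_1,R_2)\in\cC(E_\delta)$. Apply Theorem~\ref{thm:upper} with $\delta'=\delta-B_2/k$, where the constant $B_2$ is chosen below. We get $R_1\le C_1$. By \eqref{eq:D} and \eqref{eq:ub1}, $1-s\ge\delta/(k^2+1)$. Since $C_2,C_3\ge k^3$,
\begin{equation}\label{eq:sC}
sC_i\le C_i-\delta k+\delta/k,\qquad i=2,3.
\end{equation}
Together with \eqref{eq:ub1}, this gives the required bound on $R_2$.

To bound the sum rate we may assume $R_1+R_2\ge C_3-\delta k$. Then $R_2\ge c_2-\delta k$, so
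\[
1-s\le1-\frac{R_2}{C_2}\le\frac{\delta k+\log q}{k^3},
\qquad
D_1(1-s)\le(k^2+1)(\delta k+\log q).
\]
The right side of \eqref{eq:ub3} is thus at most $2\delta k^3-B_2k^2+O(k^2)$, with an implied constant that does not depend on $B_2$. We choose $B_2$ so that this is less than $E_\delta$ for large $k$. Then \eqref{eq:ub2} holds. By \eqref{eq:sC} and Lemma~\ref{lem:lip},
\[
R_1+R_2\le C_3-\delta k+R^*(\delta)+O(1/k).
\]
Hence $\cC(E_\delta)\subseteq\cP(B/k)$ for a large enough $B$, for every $\cU$.

For the other direction, Lemma~\ref{lem:lip} gives $\rho=R^*(\delta)-O(1/k)$. The pair \eqref{eq:pair} has sum $C_3-\delta k+\rho-2B_1/k$, so the choice $u=0$ completes the proof of \eqref{eq:main}. Now let $\cU=G$ and $(R_1,R_2)\in\cP(-B/k)$. Take $u=\max\{0,R_1-c_1-\rho+B_1/k\}$. For large $B$, the first inequality defining $\cP(-B/k)$ shows that this $u$ is allowed in Theorem~\ref{thm:lower}. The second inequality (if $u=0$) or the third (if $u>0$) shows that the pair \eqref{eq:pair} dominates $(R_1,R_2)$.
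\end{proof}

\section{On the Shape of the Region and the Tightness of Earlier Bounds}\label{sec:shape}

\subsection{Geometric characterization}
If user~2 were alone, \eqref{eq:burnashev} would allow it the rate $C_2(1-E_\delta/D_2)=C_2-\delta k+O(1/k)$ at reliability $E_\delta$. The pentagon $\cP(0)$ has a corner at
\[
(R_1,R_2)=\big(c_1+R^*(\delta),\ C_2-\delta k\big).
\]
So, besides filling its private link, user~1 can send $R^*(\delta)$ bits on the shared link at no cost to user~2. Each further bit costs user~2 one bit. Reading off the position of the sum-rate face gives the following.

\begin{corollary}\label{cor:gv}
For every $\delta>0$ and any choice of $m=m(k)$,
\[
R^*(\delta)=\lim_{k\to\infty}\big[\Rs(2\delta k^3)-C_3+\delta k\big].
\]
In particular, the reliability functions of MACs with $4$ and $6$ input letters and $15$ output letters determine the optimal asymptotic rate of binary codes at every relative distance.
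\end{corollary}

Thus the binary Gilbert--Varshamov bound is tight at $\delta<1/2$ if and only if this limit equals $1-h(\delta)$. For $q=49$ and the Hamming weight, algebraic-geometry codes exceed the Gilbert--Varshamov bound on an interval of distances \cite{TVZ}, and the optimal feedback scheme inherits their advantage.

General distances are known to include zero-error problems; see Dalai \cite{Dalai}. The Shannon capacity $\Theta(\Gamma)$ of a graph $\Gamma$ is the supremum of $|I|^{1/j}$ over $j\ge1$ and independent sets $I$ in the $j$th strong power of $\Gamma$ \cite{Shannon}. It is unknown even for the $7$-cycle \cite{BPZ}.

\begin{corollary}\label{cor:graph}
For every graph $\Gamma$ with at least two vertices there are $G$, $\cU$ and weights $\omega_\delta$, $0<\delta<1$, such that the corresponding channels satisfy
\[
\log\Theta(\Gamma)=\lim_{\delta\to0}\lim_{k\to\infty}\big[\Rs(2\delta k^3)-C_3+\delta k\big].
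\]
\end{corollary}

\begin{proof}
Let $\Gamma$ have $v$ vertices. Take $G=\ZZ_2^v$, and identify the vertices with the set $\cU$ of standard basis vectors. Let $\omega_\delta$ equal $\delta/2$ on sums of two adjacent vertices and $1$ on all other nonzero elements. The inner limit is $R^*(\delta)$ for the weight $\omega_\delta$.

Two words of length $n$ that are equal or adjacent in every coordinate have distance at most $\delta n/2$. A code of distance $\delta n$ is therefore an independent set, and $R^*(\delta)\le\log\Theta(\Gamma)$. Conversely, let $I$ be independent in the $j$th power. Distinct elements of $I$ have distance at least $1$. For $j\delta\le1/2$, a Gilbert--Varshamov code over the alphabet $I$ with relative Hamming distance $j\delta$ gives
\[
jR^*(\delta)\ge(1-j\delta)\log|I|-h(j\delta).
\]
Let $\delta\to0$ and take the supremum over $j$ and $I$.
\end{proof}

In \eqref{eq:burnashev}, and in the examples solved in \cite{HAP}, the reliability function is a minimum of affine functions of the rates. In general it is not even concave.

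\begin{corollary}\label{cor:concave}
In the binary case and for large $k$, the reliability function of $Q_{k,m}$ is not concave on the capacity region.
\end{corollary}

\begin{proof}
If it were concave, $\Rs$ would be concave too. But $R^*(1/2)=R^*(3/4)=0$, so \eqref{eq:main} gives
\[
\Rs(E_{1/4})+\Rs(E_{3/4})-2\Rs(E_{1/2})=R^*(1/4)+O(1/k),
\]
which is positive for large $k$.
\end{proof}

\subsection{On the tightness of the earlier bounds}
Let $E^{lb}$ be the three-phase lower bound of \cite[Theorem 4]{HAP}, and let $E^{ub}$ be the upper bound of \cite[Theorem 3]{HAP}. Define $\Rs^{lb}$ and $\Rs^{ub}$ like $\Rs$, with these bounds in place of the reliability function.

\begin{corollary}\label{cor:loose}
If $\cU=G$, then
\[
\Rs^{lb}(E_\delta)\le C_3-\delta k+O(1/k),\qquad
\Rs^{ub}(E_\delta)\ge C_3-\delta k+\log q-O(1/k).
\]
In the binary case, with $0<\delta<1/2$ and $k$ large, neither bound is tight.
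\end{corollary}

\begin{proof}
Each expression in $E^{lb}$ is a minimum that includes a term $\gamma\bar D$. Here $\gamma$ is the relative length of the last phase, and $\bar D\le\max\{D_1,D_2\}=D_2$ is an average relative entropy caused by changing the input of one user. The first two phases carry all the data, at a sum rate of at most $C_3$. So $\gamma\le1-(R_1+R_2)/C_3$. If $E^{lb}(R_1,R_2)\ge E_\delta$, it follows that $R_1+R_2\le C_3(1-E_\delta/D_2)$. Now use \eqref{eq:D}.

In the supremum defining $E^{ub}$, take $T_1=T_2=T_3=1$ and $T=2$, with uniform inputs at time $1$ and constant inputs at time $2$. This gives
\[
E^{ub}(R_1,R_2)\ge\min\Big\{D_1\Big(1-\frac{R_1}{C_1}\Big),\ D_2\Big(1-\frac{R_2}{C_2}\Big),\ D_3\Big(1-\frac{R_1+R_2}{C_3}\Big)\Big\},
\]
where $\phi D_3$ is the largest relative entropy between any two rows. Links 1 and 2 give $D_3\ge3K-2$. Take $R_1=C_1-1/k$ and $R_2=C_2-\delta k-1/k$. The first term is then of order $k^4$, the second is at least $2\delta k^3+2k-O(1)$, and the third is at least $3\delta k^3-O(k^2)$. All three exceed $E_\delta$ for large $k$, and $R_1+R_2=C_3-\delta k+c_0-2/k$.

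The last claim follows from \eqref{eq:main}, since $0<R^*(\delta)<1$ in that case \cite{MS}.
\end{proof}

\section{Analysis and Proof Techniques}\label{sec:analysis}

This section proves Theorem~\ref{thm:upper}. The parameters $k,m,\delta'$ are fixed. Consider a sequence of VLCs achieving $(E,R_1,R_2)$, and put $n=\phi\,\EE[T]$. Then $n\to\infty$ and
\[
\log M_i\ge nR_i-o(n),\qquad P_e\le2^{-nE+o(n)}.
\]
Fix $\epsilon\in(0,1)$, and put
\[
\bar t=\lfloor(1+\epsilon)n/\phi\rfloor,\qquad N=\lfloor(1+2\epsilon)n\rfloor .
\]
We let the encoders run past $T$, so that $Y^t$ is defined for all $t$. ``With high probability'' means with probability tending to one along the sequence. All $o(n)$ terms are deterministic and do not depend on $t$.

\subsection{Drift of the posterior odds}
The likelihood of a message pair at time $t$ is
\[
\ell_t(w_1,w_2)=\prod_{j\le t}Q_{k,m}\big(Y_j\,\big|\,e_{1,j}(w_1,Y^{j-1}),\,e_{2,j}(w_2,Y^{j-1})\big).
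\]
Let $\pi_t(w_1,w_2)$ and $\pi_t(w_1)$ be the joint and marginal posterior probabilities given $Y^t$. The odds against each true message, given the other one, are
\[
\Lambda^1_t=\sum_{w_1\ne W_1}\frac{\ell_t(w_1,W_2)}{\ell_t(W)},\qquad
\Lambda^2_t=\sum_{w_2\ne W_2}\frac{\ell_t(W_1,w_2)}{\ell_t(W)} .
\]
By Bayes' rule,
\begin{equation}\label{eq:bayes}
\pi_t(W_1)=(1+\Lambda_t^2)\,\pi_t(W).
\end{equation}
The next three lemmas say that the odds must end very small, and that they cannot fall too quickly. They are proved in Appendix~\ref{app:drift}.

\begin{lemma}\label{lem:final}
With high probability, $\Lambda^1_T+\Lambda^2_T\le2^{-nE+o(n)}$.
\end{lemma}

\begin{lemma}\label{lem:info}
With high probability, for all $t\le\bar t$,
\begin{align*}
\log(1+\Lambda^i_t)&\ge nR_i-\phi tC_i-o(n),\qquad i=1,2,\\
-\log\pi_t(W)&\ge n(R_1+R_2)-\phi tC_3-o(n).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:drift}
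With high probability, for all $t\le t'\le\bar t$ and $i=1,2$,
\[
\log\Lambda^i_{t'}\ge\log\Lambda^i_t-\phi(t'-t)D_i-o(n).
\]
\end{lemma}

\subsection{Extracting an error-correcting code}
The following lemma is the main step. It relates the \emph{marginal} uncertainty about $W_1$ to the \emph{conditional} odds $\Lambda^1_t$, for arbitrary feedback encoders.

\begin{lemma}\label{lem:code}
With high probability, for every $t\le\bar t$ at least one of the following holds:
\begin{align}
-\log\pi_t(W_1)&\le\log A(N,\delta'n)+\sqrt n,\label{eq:alt1}\\
-\log\Lambda^1_t&\le L(\delta'n+pN).\label{eq:alt2}
\end{align}
\end{lemma}

\begin{proof}
By the law of large numbers, with high probability there are at most $N$ open slots up to time $\bar t$, and $Z_0\ne0$ in at most $pN$ of them.

Fix $t\le\bar t$ and an output sequence $y^t$ with at most $N$ open slots. For each message $w_1$, feed $w_1$ and $y^t$ to encoder~1. Let $x(w_1)$ be the word formed by its symbols $U_1$ in the open slots. Let $f(w_1)\in\{0,\dots,N\}$ be the number of open slots in which its symbol $V_1$ differs from the output of link~1. Call $w_1$ \emph{isolated} if
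\[
\omega\big(x(w_1)-x(w_1')\big)\ge\delta'n\quad\text{for every }w_1'\ne w_1\text{ with }f(w_1')=f(w_1).
\]
The isolated messages with a given value of $f$ have distinct words, and these words form a code of distance $\delta'n$. Padding to length $N$ shows that there are at most $(N+1)A(N,\delta'n)$ isolated messages in all.

The set of isolated messages depends only on $y^t$. Hence, given $Y^t=y^t$, the probability that $W_1$ is isolated and $\pi_t(W_1)<2^{-\sqrt n}/A(N,\delta'n)$ is at most $(N+1)2^{-\sqrt n}$. Take a union bound over $t\le\bar t$. With high probability, \eqref{eq:alt1} holds at every $t\le\bar t$ at which $W_1$ is isolated.

Suppose instead that $W_1$ is not isolated at time $t$. Choose $w_1'\ne W_1$ with $f(w_1')=f(W_1)$ and $\omega(x(W_1)-x(w_1'))<\delta'n$. Consider the ratio $\ell_t(w_1',W_2)/\ell_t(W)$. User~2 has the same inputs under both pairs, so link~2 contributes the factor $1$. So does link~1, because the values of $f$ agree. On link~0, an open slot in which $x(W_1)-x(w_1')$ has the entry $g$ contributes
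\[
2^{-L(\omega(Z_0+g)-\omega(Z_0))}.
\]
This equals $2^{-L\omega(g)}$ if $Z_0=0$, and it is at least $2^{-L}$ otherwise. The ratio is therefore at least $2^{-L(\delta'n+pN)}$. It is one of the terms of $\Lambda^1_t$, which proves \eqref{eq:alt2}.
\end{proof}

\subsection{Connection to the error exponent}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Markov's inequality, $\PP(T\le\bar t)\ge\epsilon/(1+\epsilon)$. So, for each code far enough along the sequence, there is a sample point at which $T\le\bar t$ and the conclusions of Lemmas~\ref{lem:final}--\ref{lem:code} all hold. We work at such a point.

Since $E>0$, Lemma~\ref{lem:final} gives $\Lambda^1_T<1$ and $\Lambda^2_T<1$ for large $n$. Lemma~\ref{lem:info} at time $T$ then gives $R_1\le(1+\epsilon)C_1+o(1)$. Define
\[
\sigma=\min\{t:\Lambda^2_t<1\},\qquad s_n=\phi\sigma/n .
\]
As $\Lambda^2_0=M_2-1\ge1$, we have $1\le\sigma\le T$ and $s_n\le1+\epsilon$. The bounds in the lemmas hold simultaneously for all times, so we may use them at $\sigma$.

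Apply Lemma~\ref{lem:drift} to $\Lambda^2$ between times $\sigma-1$ and $T$, and use Lemma~\ref{lem:final}. Also apply Lemma~\ref{lem:info} to $\Lambda^2$ at time $\sigma$. These give
\begin{equation}\label{eq:a}
E\le D_2(1+\epsilon-s_n)+o(1),\qquad R_2\le s_nC_2+o(1).
\end{equation}
By \eqref{eq:bayes} and $\Lambda^2_\sigma<1$, we have $\pi_\sigma(W_1)<2\pi_\sigma(W)$. So Lemma~\ref{lem:info} also gives
\[
-\log\pi_\sigma(W_1)\ge n(R_1+R_2-s_nC_3)-o(n).
\]
Now apply Lemma~\ref{lem:code} at time $\sigma$. If \eqref{eq:alt1} holds, then since $\delta'n\ge\delta'N/(1+2\epsilon)$,
\begin{equation}\label{eq:b}
R_1+R_2\le s_nC_3+(1+2\epsilon)R^*\Big(\frac{\delta'}{1+2\epsilon}\Big)+o(1).
\end{equation}
If \eqref{eq:alt2} holds, apply Lemma~\ref{lem:drift} to $\Lambda^1$ between $\sigma$ and $T$, and use Lemma~\ref{lem:final}. This gives
\begin{equation}\label{eq:cc}
E\le L\big(\delta'+(1+2\epsilon)p\big)+D_1(1+\epsilon-s_n)+o(1).
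\end{equation}

Pass to a subsequence on which $s_n$ converges and the same one of \eqref{eq:b}, \eqref{eq:cc} always holds. Then let $\epsilon\to0$ along a sequence on which the limits of $s_n$ converge and the alternative is again the same. Since $R^*$ is continuous by Lemma~\ref{lem:lip}, we obtain $R_1\le C_1$, \eqref{eq:ub1}, and one of \eqref{eq:ub2}, \eqref{eq:ub3}.
\end{proof}

\section{Achievability Scheme}\label{sec:ach}

This section proves Theorem~\ref{thm:lower}. Write $E=E_\delta$ and $\delta'=\delta+B_1/k$. The constant $B_1$ is chosen at the end, and the implied constants in $O(\cdot)$ do not depend on it or on $u$. We fix a large $k$ and let the block parameter $n$ tend to infinity. Rounding lengths to integers does not affect rates or exponents, and we omit it.

\subsection{Phase lengths and confirmation tests}
Put $K_1=K-3L$ and $K_2=2K-3L$. The five phases have relative lengths
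\[
\gamma_2=\frac u{c_2},\qquad \gamma_3=\frac E{K_1},\qquad \gamma_4=\frac{2\log q}{L},\qquad \gamma_5=\frac E{K_2}-\gamma_4,\qquad \gamma_1=1-\sum_{j=2}^5\gamma_j .
\]
Since $E/K_2=\delta k^{-2}+O(k^{-4})$, we have $\gamma_5>0$ and
\begin{equation}\label{eq:gam}
\gamma_1=1-O(k^{-2}),\qquad K_1\gamma_5\ge\delta k^3-O(k^2),\qquad K_2\gamma_5\ge2\delta k^3-O(k^2).
\end{equation}

Phase $j$ lasts $\gamma_jn/\phi+n^{2/3}$ slots. Link~2 is used in the first $\gamma_jn/\phi$ of them. Links 0 and 1 are used in the first $\gamma_jn$ open slots: each encoder repeats its current symbol until feedback shows that a slot was open. If a phase has too few open slots, the attempt is abandoned. This has probability tending to zero and cannot cause a wrong decision, so below we condition on a pattern of open slots for which it does not happen.

On a private link, the symbol $0$ serves as an alarm. We say that link $i\in\{1,2\}$ \emph{passes} a phase if at most a fraction $k^{-2}$ of its outputs in that phase equal $0$. If user $i$ sends only nonzero symbols, the link passes with probability tending to one. If user $i$ sends only zeros in phase $j$, then whatever happened earlier,
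\begin{equation}\label{eq:test}
\PP(\text{link $i$ passes phase $j$})\le2^{-K_i\gamma_jn}.
\end{equation}
Indeed, passing in $\nu$ uses then requires at least $(1-k^{-2})\nu$ nonzero noise symbols. This has probability at most $2^\nu\,\PP(Z_i\ne0)^{(1-k^{-2})\nu}$. Substitute $\nu=\gamma_jn$ for link~1 and $\nu=\gamma_jn/\phi$ for link~2, and use $1/\phi\le L$.

\subsection{Codebooks}
Let $n_1=\gamma_1n$. For infinitely many $n_1$ there is a code $\{x(j)\}\subseteq\cU^{n_1}$ with $\lceil2^{\rho n_1}\rceil$ words and distance at least $\delta'n_1$. We use only these lengths. If $\rho=0$, the code has one word.

Let $\cT$ be the set of words in $G^{n_1}$ with at most $n_1/L$ nonzero entries. We write $Z_0$ and $Y_0$ for the noise and output words of link~0 in phase~1. Since $p<1/L$, we have $Z_0\in\cT$ with probability tending to one. For large $k$, $|\cT|\le2^{n_1/(2k)}$. Also, the sets $x(j)+\cT$ are disjoint, because $2/L<\delta'$.

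User~1 splits its message into $(J_1,J_2,J_3)$. The part $J_1$ has $c_1n_1-o(n)$ bits, $J_2$ takes $\lceil2^{un_1}\rceil$ values, and $J_3$ indexes the words $x(j)$. Each value $j$ of $J_2$ is assigned a shift $b(j)\in G^{n_1}$. If $u=0$, the only shift is $0$. Otherwise $\cU=G$, and the shifts are chosen in Section~\ref{sec:perf}.

User~2 splits its message into $W_2'$, with $c_0n_1-o(n)$ bits, and $W_2''$, with $c_2(\gamma_1+\gamma_3)n-o(n)$ bits.

The channel coding theorem \cite{Gallager} provides the following block codes, each with maximal error probability tending to zero.
\begin{itemize}
\item A code for $J_1$ on link~1 in phase~1.
\item A code for $W_2'$ on the channel $U_2\mapsto U_2+Z_0$ in phase~1. We denote its encoder by $a$ and its decoder by $\psi$.
\item A code for $W_2''$ on link~2 in phases 1 and 3 together.
\item A code for a value of $J_2$ on link~2 in phase~2. It exists because $u\gamma_1<c_2\gamma_2$ when $u>0$.
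\item A code for a value of $J_3$ on link~2 in phase~4 \emph{that uses only nonzero symbols}. These symbols support the rate $(\log(m-1)-H(Z_2))/\phi>L/2$, and $\rho\gamma_1\le\gamma_4L/2$.
\end{itemize}

\subsection{The five phases}
Hats denote the estimates of user~2, and tildes those of the receiver. Through feedback, both users know the receiver's estimates. Inputs that are not specified are arbitrary fixed symbols.

\paragraph{Stage 1.}
User~1 sends $J_1$ on link~1 and $x(J_3)+b(J_2)$ on link~0. User~2 sends $a(W_2')$ on link~0 and starts sending $W_2''$ on link~2. The receiver forms $\tilde J_1$. User~2 removes its own input from $Y_0$ and obtains
\[
S=Y_0-a(W_2')=x(J_3)+b(J_2)+Z_0 .
\]

\paragraph{Stage 2.}
User~2 lets $\hat J_2$ be the first index $j$ such that $S-b(j)\in\bigcup_i(x(i)+\cT)$, or a default index if there is none. It sends $\hat J_2$ on link~2, and the receiver decodes this as $\tilde J_2$.

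\paragraph{Stage 3.}
On link~1, user~1 sends ones if $(\tilde J_1,\tilde J_2)=(J_1,J_2)$ and zeros otherwise. User~2 finishes sending $W_2''$, and the receiver forms $\tilde W_2''$.

\paragraph{Stage 4.}
User~2 looks for the index $\hat J_3$ with $S-b(\tilde J_2)\in x(\hat J_3)+\cT$. It \emph{raises the alarm} if there is no such index, if $\tilde W_2''\ne W_2''$, or if
\[
\psi\big(Y_0-b(\tilde J_2)-x(\hat J_3)\big)\ne W_2'.
\]
The last check asks whether the receiver would decode $W_2'$ correctly once it has been told $\hat J_3$. If user~2 raises the alarm, it sends zeros on link~2 throughout phases 4 and 5. Otherwise it sends $\hat J_3$ with the code that avoids the symbol $0$. In both cases the receiver decodes an index $\tilde J_3$ and sets
\[
\tilde W_2'=\psi\big(Y_0-b(\tilde J_2)-x(\tilde J_3)\big).
\]

\paragraph{Stage 5.}
On link~1, user~1 sends ones if $\tilde J_3=J_3$ and zeros otherwise. On link~2, user~2 sends ones if it has not raised the alarm and $\tilde J_3=\hat J_3$. Otherwise it sends zeros.

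\paragraph{Decoding.}
The receiver \emph{accepts} if link~1 passes phases 3 and 5 and link~2 passes phases 4 and 5. It then stops and outputs its estimates. If it does not accept, or if the attempt was abandoned, both users resend their whole messages on their private links with fixed-length block codes. These links have positive error exponents at small rates \cite{Gallager}. So there is a constant $\lambda$, independent of $n$, such that $\lambda n$ further slots bring the maximal error probability of this retransmission below $2^{-nE}$. In particular, $T$ is bounded by a constant multiple of $n$.

\subsection{Rates and error exponent}\label{sec:perf}

\paragraph{Expected length.}
Suppose that $u>0$, and draw the shifts independently and uniformly from $G^{n_1}$. For $j\ne J_2$, the word $S-b(j)$ is uniform. The probability that some such $j$ satisfies the condition of Stage~2 is therefore at most
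\[
\lceil2^{un_1}\rceil\,\lceil2^{\rho n_1}\rceil\,|\cT|\,q^{-n_1}\le4\cdot2^{-n_1/(2k)}.
\]
Fix shifts for which this bound holds on average over the messages and the noise.

For any allowed $u$, the following now hold with probability tending to one. First, $Z_0\in\cT$ and $\hat J_2=J_2$. Next, all block codes are decoded correctly, $\hat J_3=J_3$, and no alarm is raised. Finally, all tests are passed. The retransmission is thus needed with vanishing probability, and $\phi\,\EE[T]=n+o(n)$.

\paragraph{Rates.}
By \eqref{eq:c} and \eqref{eq:gam}, the rates converge to
\begin{equation}\label{eq:rates}
\begin{aligned}
R_1&=\gamma_1(c_1+\rho+u)=c_1+\rho+u-O(k^{-2}),\\
R_2&=\gamma_1c_0+(\gamma_1+\gamma_3)c_2=C_2-(1-\gamma_1)c_0-u-\frac{c_2E}{K_2}\ge C_2-u-\delta k-O(1/k).
\end{aligned}
\end{equation}

\paragraph{Error probability.}
Suppose that $(\tilde J_1,\tilde J_2)=(J_1,J_2)$, that no alarm is raised, and that $\tilde J_3=\hat J_3=J_3$. Then the checks of Stage~4 show that all the receiver's estimates are correct. So a wrong acceptance falls into one of four cases.

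\begin{enumerate}
\item $(\tilde J_1,\tilde J_2)\ne(J_1,J_2)$. User~1 sends zeros in phase~3. By \eqref{eq:test}, the receiver accepts with probability at most $2^{-K_1\gamma_3n}=2^{-nE}$.

\item The alarm is raised. User~2 sends zeros in phases 4 and 5. The receiver accepts with probability at most $2^{-K_2(\gamma_4+\gamma_5)n}=2^{-nE}$.

\item No alarm is raised and $\hat J_3=J_3\ne\tilde J_3$. Both users send zeros in phase~5, and their links have independent noises. The receiver accepts with probability at most $2^{-(K_1+K_2)\gamma_5n}$. By \eqref{eq:gam}, $(K_1+K_2)\gamma_5\ge3\delta k^3-O(k^2)\ge E$.

\item No alarm is raised, $\tilde J_2=J_2$, and $\hat J_3\ne J_3$. Then $Z_0$ agrees with $x(\hat J_3)-x(J_3)$ outside at most $n_1/L$ positions, so
\[
\omega(Z_0)\ge(\delta'-1/L)n_1 .
\]
Each word $z$ has probability at most $2^{-L\omega(z)}$, so this event has probability at most $2^{-n_1(L\delta'-1-\log q)}$. Moreover, $\tilde J_3$ cannot equal both $J_3$ and $\hat J_3$. At least one user therefore sends zeros in phase~5, and then the receiver accepts with conditional probability at most $2^{-K_1\gamma_5n}$. By \eqref{eq:gam}, the exponent of this case is at least
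\begin{equation}\label{eq:case4}
\gamma_1(L\delta'-1-\log q)+K_1\gamma_5\ge2\delta k^3+\tfrac12B_1k^2-O(k^2).
\end{equation}
\end{enumerate}

Choose $B_1$ so large that \eqref{eq:case4} is at least $E$ and the rates \eqref{eq:rates} dominate the pair \eqref{eq:pair}. Adding the four cases and the error probability of the retransmission gives $P_e\le2^{-nE+o(n)}$. This proves Theorem~\ref{thm:lower}. \qed

\section{Conclusion}\label{sec:concl}
A single encoder with feedback always knows whether it has been understood. An encoder on a MAC need not, because the other user's data can hide its signal from the receiver. We have shown that hiding part of a message in this way can be necessary for optimality, and that the hidden part is then limited by the minimum distance of codes without feedback. For the channels $Q_{k,m}$, this identifies the rate region at reliability $2\delta k^3$, up to $O(1/k)$, in terms of $R^*(\delta)$. An exact formula for the reliability function of the MAC would have to determine $R^*(\delta)$, even if it were restricted to small alphabets and to channels whose capacity region is known.

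\appendix

\section{Proof of Lemma~\ref{lem:lip}}\label{app:lip}
The function $R^*$ is nonincreasing. Take a code of length $n$ and distance $\delta'n$, and put $n'=\lfloor n\delta'/\delta\rfloor$. Keep the words that have the most common suffix of length $n-n'$, and delete this suffix. The result has length $n'$ and distance at least $\delta'n\ge\delta n'$. Hence
\[
A(n,\delta'n)\le q^{n-n'}A(n',\delta n').
\]
It follows that $R^*(\delta')\le(1-\delta'/\delta)\log q+(\delta'/\delta)R^*(\delta)$, which implies the claim. \qed

\section{Proofs of Lemmas~\ref{lem:final}, \ref{lem:info} and \ref{lem:drift}}\label{app:drift}

\begin{proof}[Proof of Lemma~\ref{lem:final}]
Since $T$ is a stopping time of the outputs, $\pi_T$ is the posterior given $Y^T$. If $\hat w$ is the receiver's decision, then
\[
\EE[1-\pi_T(W)\mid Y^T]=1-\sum_w\pi_T(w)^2\le1-\pi_T(\hat w)^2\le2\big(1-\pi_T(\hat w)\big).
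\]
So $\EE[1-\pi_T(W)]\le2P_e$. By Markov's inequality, $1-\pi_T(W)\le2nP_e$ with probability at least $1-1/n$. Finally, $\Lambda^1_T+\Lambda^2_T\le(1-\pi_T(W))/\pi_T(W)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Consider first $i=2$. Let $P(y^t|w_1)$ be the law of the outputs given $W_1=w_1$. Let $P^\circ(y^t|w_1)$ be their law when encoder~1 runs with message $w_1$ and the inputs of user~2 are independent and uniform. Then
\[
\log(1+\Lambda^2_t)=\log M_2+\log\frac{P(Y^t|W_1)}{P^\circ(Y^t|W_1)}-\log\frac{\ell_t(W)}{P^\circ(Y^t|W_1)} .
\]
The probability that $P(Y^t|W_1)\le2^{-\sqrt n}P^\circ(Y^t|W_1)$ is at most $2^{-\sqrt n}$. By a union bound, with high probability the second term exceeds $-\sqrt n$ for all $t\le\bar t$.

Under $P^\circ$, the outputs of links 0 and 2 are uniform, and link~1 behaves as in the true channel. So the last logarithm depends only on the noises and the open slots. It is a sum of $t$ independent, identically distributed, bounded terms with mean
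\[
\phi\big(\log q-H(Z_0)\big)+\log m-H(Z_2)=\phi C_2 .
\]
By Kolmogorov's inequality, with high probability it is at most $\phi tC_2+n^{2/3}$ for all $t\le\bar t$. This proves the bound for $i=2$.

For $i=1$, exchange the users, taking the reference inputs of user~1 to be uniform on all of $G\times\ZZ_2$. The mean is then $\phi C_1$. For the last bound, write $1/\pi_t(W)=M_1M_2P(Y^t)/\ell_t(W)$ and make the reference inputs of both users uniform. The mean is then $\phi C_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Consider $i=2$; the other case is symmetric. Condition on $(W,Y^t)$, which determines the next inputs $(x_1,x_2)$. Then
\[
\frac{\Lambda^2_{t+1}}{\Lambda^2_t}=\sum_{x_2'}\mu(x_2')\,\frac{Q_{k,m}(Y_{t+1}|x_1,x_2')}{Q_{k,m}(Y_{t+1}|x_1,x_2)}
\]
for a probability vector $\mu$ that is determined by $(W,Y^t)$. By Jensen's inequality, the conditional mean of the logarithm of this ratio is at least $-\phi D_2$. The logarithm is bounded by a constant that depends only on the channel, since the transition probabilities are positive.

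Thus $\log\Lambda^2_t-\log\Lambda^2_0+\phi tD_2$ is the sum of a nondecreasing process and a martingale that starts at zero and has bounded increments. By Kolmogorov's inequality, with high probability this martingale stays within $n^{2/3}$ of zero up to time $\bar t$. The claim follows, with $2n^{2/3}$ as the error term.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} O.~Alrabiah and V.~Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.
\bibitem{Barg} A.~Barg. Comments on the recent improvements of the MRRW bounds. arXiv:2609.01860, 2026.
\bibitem{Berlin} P.~Berlin, B.~Nakibo\u{g}lu, B.~Rimoldi and E.~Telatar. A simple converse of Burnashev's reliability function. \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem{Burnashev} M.~V.~Burnashev. Data transmission over a discrete channel with feedback. Random transmission time. \emph{Probl. Inf. Transm.} 12(4), 1976.
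\bibitem{BPZ} P.~Buys, S.~Polak and J.~Zuiddam. Lean-verified lower bounds for the Shannon capacity of odd cycles. arXiv:2607.29681, 2026.
\bibitem{CYT} G.~Como, S.~Y\"uksel and S.~Tatikonda. On the error exponent of variable-length block-coding schemes over finite-state Markov channels with feedback. arXiv:0707.2014, 2007.
\bibitem{CL} T.~M.~Cover and C.~S.~K.~Leung. An achievable rate region for the multiple-access channel with feedback. \emph{IEEE Trans. Inform. Theory} 27, 1981.
\bibitem{Dalai} M.~Dalai. Elias bound for general distances and stable sets in edge-weighted graphs. arXiv:1406.1308, 2014.
\bibitem{GW} N.~T.~Gaarder and J.~K.~Wolf. The capacity region of a multiple-access discrete memoryless channel can increase with feedback. \emph{IEEE Trans. Inform. Theory} 21, 1975.
\bibitem{Gallager} R.~G.~Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{GJL} W.~Gay, F.~G.~Jeronimo and L.~Liu. The honeycomb framework for code bounds. arXiv:2608.20287, 2026.
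\bibitem{Gilbert} E.~N.~Gilbert. A comparison of signalling alphabets. \emph{Bell Syst. Tech. J.} 31, 1952.
\bibitem{HAP18} M.~Heidari, A.~Anastasopoulos and S.~S.~Pradhan. On the reliability function of discrete memoryless multiple-access channel with feedback. arXiv:1801.07777, 2018.
\bibitem{HAP} M.~Heidari, A.~Anastasopoulos and S.~S.~Pradhan. On the reliability function of discrete memoryless multiple-access channel with feedback. arXiv:2306.06796, 2023.
\bibitem{Kramer} G.~Kramer. \emph{Directed Information for Channels with Feedback}. PhD thesis, ETH Z\"urich, 1998.
\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey and L.~R.~Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory} 23, 1977.
\bibitem{NG} B.~Nakibo\u{g}lu and R.~G.~Gallager. Error exponents for variable-length block codes with feedback and cost constraints. \emph{IEEE Trans. Inform. Theory} 54, 2008.
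\bibitem{Shannon} C.~E.~Shannon. The zero error capacity of a noisy channel. \emph{IRE Trans. Inform. Theory} 2(3), 1956.
\bibitem{SGB} C.~E.~Shannon, R.~G.~Gallager and E.~R.~Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels, I and II. \emph{Information and Control} 10, 1967.
\bibitem{TT} L.~V.~Truong and V.~Y.~F.~Tan. On the reliability function of the common-message broadcast channel with variable-length feedback. arXiv:1701.01530, 2017.
\bibitem{TVZ} M.~A.~Tsfasman, S.~G.~Vl\u{a}du\c{t} and T.~Zink. Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound. \emph{Math. Nachr.} 109, 1982.
\bibitem{Varshamov} R.~R.~Varshamov. Estimate of the number of signals in error correcting codes. \emph{Dokl. Akad. Nauk SSSR} 117, 1957.
\bibitem{YI} H.~Yamamoto and K.~Itoh. Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback. \emph{IEEE Trans. Inform. Theory} 25, 1979.
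\end{thebibliography}

\end{document}
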